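# Shapiro steps at all resonant velocities, and against the driving force, in the Frenkel–Kontorova model with convex interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the overdamped ac+dc driven Frenkel–Kontorova model with a sinusoidal substrate and a non-integer rational winding number. For every real-analytic interparticle potential with $W''>0$, every frequency, and almost every pinning strength and ac amplitude, we prove that every resonant velocity, harmonic or subharmonic, is a Shapiro step of positive width. Analyticity cannot be replaced by smoothness: we find convex potentials for which the chain is exactly linearizable and has no subharmonic steps. We also determine when steps oppose the dc force, as reported numerically by Gombar *et al.* This never happens for a convex pair potential. For the non-conservative cubic force that those authors integrated, we give a necessary and sufficient condition for reverse motion. Arbitrarily weak anharmonicity suffices, and the number of reverse harmonic steps grows as the inverse of the frequency.

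## I. Introduction

A periodic drive can lock the motion of a system over a periodic landscape. The average velocity then stays constant on intervals of the dc force, called Shapiro steps. The overdamped Frenkel–Kontorova (FK) chain is the basic many-body model of this effect in charge-density waves, colloids and Josephson arrays [1].

For an integer winding number the chain moves as one particle, and a sinusoidal substrate gives only harmonic steps [2,3]. For non-integer rational winding numbers, simulations show narrow subharmonic steps as well [1,4,5]. Rigorous work on the chain rests on the no-passing rule [6,7]. It has established the existence of the average velocity, its description by a rotation number [8], and the stability of synchronized motion [9]. These results do not decide whether a given resonance has positive width. Approximate widths of the first few steps in related arrays were derived in [10].

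The closest existence theorem that we know is due to Glutsyuk and Rybnikov [11]. For one particle in an analytic non-sinusoidal substrate, they construct a drive for which all rational steps occur. In the FK problem both the substrate and the drive are prescribed sinusoids, so subharmonic steps must come from the interaction alone.

Gombar *et al.* [12] simulated the chain with anharmonic interactions. They detected several subharmonic steps. For strong anharmonicity they also found up to two harmonic steps whose velocity is opposite to the dc force, and attributed these to a convex quartic potential.

The purpose of this paper is to decide which steps exist and in which direction they lie. We show that, for almost all parameters, all resonances are steps (Theorem 1). To our knowledge this is new even for the harmonic chain. We then find convex interactions that escape this rule (Theorem 2), and identify the origin and the number of the reverse steps (Theorem 3). From [11] we borrow the strategy of approximating the period map by a product of simple maps and then continuing analytically.

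Section II describes the model and its order structure. Section III contains the three theorems with their proofs, and Section IV discusses them.

## II. Model

We consider the equations of motion

$$
\dot u_j=G(u_{j+1}-u_j,\,u_j-u_{j-1})-\frac{K}{2\pi}\sin 2\pi u_j+F(t),\qquad F(t)=F_{\rm dc}+F_{\rm ac}\cos 2\pi\nu_0t. \tag{1}
$$

The sign of $K$ can be changed by shifting all particles by $1/2$. The interparticle force $G(a,b)$ is of class $C^1$ on $\mathbb R^2$ and satisfies

$$
\partial_aG>0,\qquad \partial_bG<0,\qquad G(a,a)=0. \tag{2}
$$

A pair potential with $W''>0$ gives

$$
G(a,b)=W'(a)-W'(b). \tag{3}
$$

This covers the harmonic potential and both potentials of [12]: $W=e^{-a}$, and $W=\frac g2a^2+\frac h3a^3+\frac f4a^4$ with $g>0$ and $h^2<3gf$. The equation of motion given in [12] for the quartic case, however, has

$$
G(a,b)=g(a-b)-h(a-b)^2+f(a-b)^3. \tag{4}
$$

This force satisfies (2) under the same conditions on $g,h,f$. For $h\ne0$ it is not of the form (3), since it is not antisymmetric in $a$ and $b$. We treat both (3) and (4).

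The winding number is $\omega=p/q$ in lowest terms, and $u_{j+q}=u_j+p$. Longer rings have the same average velocity, by the comparison principle below. We relabel the particles by setting $x_{jp+mq}=u_j+m$. Then $x_{n+q}=x_n+1$, and

$$
\dot x_n=G_n(x)-\frac K{2\pi}\sin2\pi x_n+F(t),\qquad G_n(x)=G(x_{n+p}-x_n,\,x_n-x_{n-p}). \tag{5}
$$

The flow commutes with the shift $(\sigma x)_n=x_{n+1}$, and $\sigma^qx=x+1$. We put $\langle x\rangle=q^{-1}\sum_{n=0}^{q-1}x_n$. We write $x\le y$ or $x\ll y$ when all components satisfy the weak or the strict inequality.

By (2), the linearization of (5) has positive couplings along the ring with edges $\{n,n+p\}$ in $\mathbb Z/q\mathbb Z$, and no other off-diagonal entries. The comparison principle for cooperative irreducible systems [13] therefore applies. For the map $P$ over one period $T=1/\nu_0$ it gives:

- if $x\le y$ and $x\neq y$, then $Px\ll Py$;
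- all entries of $DP$ and of $\partial P/\partial F_{\rm dc}$ are positive.

The set $\mathcal B=\{x:x\le\sigma x\}$ is forward invariant and is compact modulo $\sigma$. Every solution lies between two solutions in $\mathcal B$, so it exists for all positive times.

For $x,y\in\mathcal B$ there is an integer $i$ with $y+i\le x\le y+i+3$. Hence the supremum and infimum of $(P^nx)_0-x_0$ over $\mathcal B$ differ by at most $3$. They are subadditive and superadditive in $n$, respectively. Thus there is an average velocity $\bar v$, independent of the initial state, with

$$
|(P^nx)_0-x_0-nT\bar v|\le3,\qquad x\in\mathcal B. \tag{6}
$$

It follows that $\bar v$ is continuous in the parameters. It is nondecreasing in $F_{\rm dc}$, and $\bar v-F_{\rm dc}$ is bounded.

We use the rotation number $\rho=q\bar v/\nu_0$. The resonant velocities $\nu_0(r\omega+m)/s$ of [1,12] correspond to rational $\rho$, and the harmonic ones to integer $\rho$. The level set

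$$
S_{r/s}=\{F_{\rm dc}:\rho=r/s\}
$$

is a nonempty compact interval. We call this step *open* if it has positive length.

If $P^sx\ge\sigma^rx$ for some $x$, then $\rho\ge r/s$, and likewise with both inequalities reversed. We say that a map $P$ is *locked at* $\varrho$ if

$$
P^sx\gg\sigma^rx,\qquad P^sy\ll\sigma^ry
$$

for some $x,y\in\mathcal B$ and some integers $r$ and $s\geq1$ with $r/s=\varrho$. These inequalities survive small perturbations. A locked period map therefore gives an open step.

Fix $r/s$ and put $Q=\sigma^{-r}P^s$. A *line of fixed points* is a nondecreasing family $\gamma(\theta)$, $\theta\in\mathbb R$, of fixed points of $Q$ with $\langle\gamma(\theta)\rangle=\theta$ and $\gamma(\theta+1)=\gamma(\theta)+1$. Such a family is Lipschitz with constant $q$. The next lemma extends familiar facts about circle maps; compare [8].

**Lemma 1.**

(a) If $F_{\rm dc}\in S_{r/s}$, then $Q$ has a fixed point in $\mathcal B$.

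(b) $S_{r/s}$ is the single point $F_{\rm dc}$ if and only if $Q$ has a line of fixed points at this force. The line then lies in $\mathcal B$.

(c) If $\rho$ is constant on an interval of forces, its value there is rational.

*Proof.* The map $x\mapsto Qx-\langle Qx\rangle+\theta$ preserves the compact convex set $\{x\in\mathcal B:\langle x\rangle=\theta\}$. By Brouwer's theorem, this set contains an $x$ with $Qx=x+c$ for a constant $c$.

(a) The sequence $Q^nx$ is monotone. If it were unbounded, some term would be $\ge x+1$ or $\le x-1$, contradicting $\rho=r/s$. So it converges to a fixed point.

(b) Suppose that $S_{r/s}$ is a point. Then no $x$ has $Qx\gg x$ or $Qx\ll x$, because such an inequality would persist for nearby forces and extend the step to one side. Hence $c=0$ for every $\theta$. If two fixed points were incomparable, their componentwise maximum $z$ would satisfy $Qz\gg z$. So the fixed points are totally ordered and form a line.

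Conversely, let $\gamma$ be a line. At any larger force there is a $\delta>0$ with $Q\gamma(\theta)\ge\gamma(\theta)+q\delta\ge\gamma(\theta+\delta)$ for all $\theta$. Hence $\rho>r/s$ at that force. Smaller forces are treated in the same way.

(c) Let $P_-,P,P_+$ correspond to three increasing forces in the interval. On $\mathcal B$ we have $P_-+\delta\le P\le P_+-\delta$ for some $\delta>0$. By compactness, some $P^nx$ with $n\ge1$ is within $\delta$ of some $\sigma^ix$. Then $P_-^nx\le\sigma^ix\le P_+^nx$, so $\rho=i/n$. ∎

## III. Results

### A. Harmonic and subharmonic steps

**Theorem 1.** *Let $q\ge2$, and let $G$ be real analytic and satisfy (2). There is a bounded set $E$ of frequencies, with no accumulation point other than $0$, with the following property. For every $\nu_0\notin E$ and almost every $(K,F_{\rm ac})$, all steps $S_{r/s}$ are open. For the pair forces (3), $E$ is empty. In every case, all steps are open for almost every triple $(K,F_{\rm ac},\nu_0)$.*

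With Lemma 1(c), this says that the response function is a devil's staircase. Its steps are dense, and they occur exactly at the resonant velocities.

We first show that it suffices to open each step at one parameter value. We then find such a value at large $K$ and $F_{\rm ac}$.

**Lemma 2.** *Let $G$ be analytic and fix $r/s$. Let $\mu$ denote either $(K,F_{\rm ac})$ at fixed $\nu_0$, or $(K,F_{\rm ac},\nu_0)$. The set $Z$ of those $\mu$ for which $S_{r/s}$ is a point is either the whole parameter space or a closed set of measure zero.*

*Proof.* Lines of fixed points are uniformly Lipschitz, and the corresponding forces are locally bounded in $\mu$. By the Arzelà–Ascoli theorem and Lemma 1(b), $Z$ is closed.

Let $\mu_0\in Z$, with line $\gamma$. A limit of difference quotients of $\gamma$ is a nonnegative eigenvector of the positive matrix $DQ(\gamma(\theta))$ with eigenvalue $1$. So $1$ is the simple Perron eigenvalue, and its right and left eigenvectors are positive.

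Consider the equations

$$
Qx=x,\qquad\langle x\rangle=\theta
$$

for the unknowns $(x,F_{\rm dc})$. Their linearization along $\gamma$ is invertible. Indeed, suppose that

$$
(DQ-1)\,\delta x+\frac{\partial Q}{\partial F_{\rm dc}}\,\delta F=0,\qquad\langle\delta x\rangle=0.
$$

The left Perron vector gives $\delta F=0$. Then $\delta x$ is a multiple of the right Perron vector with zero mean, so $\delta x=0$.

The implicit function theorem and periodicity in $\theta$ now give analytic solutions $x(\theta,\mu)$ and $F_{\rm dc}(\theta,\mu)$, for all $\theta$ and all $\mu$ in a ball $U$ about $\mu_0$. At $\mu_0$ the vector $\partial_\theta x$ is the Perron vector. After shrinking $U$, we therefore have $\partial_\theta x\gg0$ throughout.

Every value $F_{\rm dc}(\theta,\mu)$ belongs to $S_{r/s}$. If this function is constant in $\theta$, then $x(\cdot,\mu)$ is a line of fixed points. Hence $Z\cap U$ is the zero set of the analytic function

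$$
\mu\mapsto\int_0^1(\partial_\theta F_{\rm dc})^2\,d\theta .
$$

By the identity theorem, the interior of $Z$ is closed. If $Z$ is not the whole space, its interior is therefore empty. Then none of these analytic functions vanishes identically, and $Z$ has measure zero. ∎

At large amplitude the substrate acts mainly near the two instants in each period at which $F(t)$ changes sign. To describe this limit, put $\tau=T/2$ and define three maps:

- $R_\beta x=x+\beta$ is a translation.
- $\Phi$ is the time-$\tau$ map of the free chain $\dot x_n=G_n(x)$. It commutes with translations.
- $M_\varepsilon$, for $0<\varepsilon\le1$, acts on each component by the increasing map that fixes all integers and half-integers and satisfies $\tan\pi M_\varepsilon(x)=\varepsilon^2\tan\pi x$.

The *kicked chain* is the map

$$
H=R_\beta\,\Phi\,M_\varepsilon . \tag{7}
$$

**Lemma 3.** *Fix $\nu_0>0$, $\varepsilon\in(0,1)$, $\beta\in\mathbb R$ and $\ell\in\mathbb Z$. Then $H^2+\ell$ is a uniform limit on $\mathcal B$ of maps $R_cPR_{-c}$, where $P$ is a period map of (5) with frequency $\nu_0$ and a suitable initial time.*

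*Proof.* Shift time so that $F=F_{\rm dc}+F_{\rm ac}\sin\Omega t$, where $\Omega=2\pi\nu_0$. Set

$$
F_{\rm dc}=\frac{\beta+\ell/2}{\tau},\qquad\lambda=\sqrt{2\pi\Omega F_{\rm ac}},\qquad K=\kappa\lambda,\qquad\delta=\frac{\zeta_0}{\lambda},
$$

where $\kappa>0$ is defined by $e^{\pi\kappa^2/4}=(\varepsilon+\varepsilon^{-1})/2$. We first let $F_{\rm ac}\to\infty$ at fixed $\zeta_0$, and then let $\zeta_0\to\infty$. The forces $G_n$ stay bounded, because the solutions remain in $\mathcal B$.

*The kicks.* For $|t|\le\delta$, put $\zeta=\lambda t$ and $\theta=2\pi x_n$. As $F_{\rm ac}\to\infty$, Eq. (5) tends uniformly to the uncoupled equations

$$
\frac{d\theta}{d\zeta}=\zeta-\kappa\sin\theta,\qquad|\zeta|\le\zeta_0. \tag{8}
$$

They are solved by $e^{i\theta}=e^{i\zeta^2/2}\psi_1/\psi_2$, where

$$
\psi_1'=\tfrac\kappa2e^{-i\zeta^2/2}\psi_2,\qquad\psi_2'=\tfrac\kappa2e^{i\zeta^2/2}\psi_1 .
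$$

The transfer matrix $U$ from $-\zeta_0$ to $\zeta_0$ lies in $SU(1,1)$, so it is a product of a rotation, a boost and a rotation. The flow of (8) thus has the form $R_{c'}M_{\varepsilon'}R_c$, with $(\varepsilon'+1/\varepsilon')/2=|U_{11}|$.

We compute the limit of $|U_{11}|$ by Zener's method [14]. Eliminating $\psi_2$ gives $\psi_1''+i\zeta\psi_1'=\kappa^2\psi_1/4$. One solution is

$$
\psi_1=e^{-i\zeta^2/4}D_\nu(e^{3\pi i/4}\zeta),\qquad\nu=-i\kappa^2/4,
$$

where $D_\nu$ is the parabolic cylinder function. For imaginary $\nu$, the following hold [15]:

- $D_\nu(z)=z^\nu e^{-z^2/4}+O(1/|z|)$ on the rays $\arg z=-\pi/4$ and $\arg z=3\pi/4$;
- $D_\nu'+\frac z2D_\nu=\nu D_{\nu-1}=O(1/|z|)$ on the first of these rays.

Hence $\psi_2\to0$ and $|\psi_1|\to e^{-\pi\kappa^2/16}$ as $\zeta\to-\infty$, while $|\psi_1|\to e^{3\pi\kappa^2/16}$ as $\zeta\to+\infty$. Since $|U_{12}|<|U_{11}|$, we obtain $|U_{11}|\to e^{\pi\kappa^2/4}$. Thus $\varepsilon'\to\varepsilon$ as $\zeta_0\to\infty$.

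For $|t-\tau|\le\delta$, the term $\zeta$ in (8) changes sign. This is equivalent to $\theta\mapsto-\theta$, so the second kick is $R_{-c'}M_{\varepsilon'}R_{-c}$.

*Between the kicks.* On $[\delta,\tau-\delta]$ put $\eta(t)=K/(2\pi F(t))$. This function is monotone on each half of the interval. For large $F_{\rm ac}$, its maximum and its total variation are $O(1/\zeta_0)$. Define

$$
\Theta(x,\eta)=\sqrt{1-\eta^2}\int_0^x\frac{dy}{1-\eta\sin2\pi y},\qquad
w_n=\Theta(x_n,\eta)-\int_\delta^tF\sqrt{1-\eta^2}\,dt .
$$

The function $\Theta-x$ is smooth, is periodic in $x$, and vanishes at $\eta=0$. Therefore

$$
\dot w_n=\Theta_x\,G_n(x)+\Theta_\eta\,\dot\eta=G_n(w)+O(|\eta|+|\dot\eta|).
$$

By Gronwall's inequality, the flow over this interval is $R_{I_+}\Phi+O(1/\zeta_0)$, where $I_+=\int_\delta^{\tau-\delta}F\sqrt{1-\eta^2}\,dt$. The interval $[\tau+\delta,2\tau-\delta]$ gives $R_{I_-}\Phi+O(1/\zeta_0)$ in the same way.

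Let $I$ be the value of $I_+$ at $F_{\rm dc}=0$. The derivative of $F\sqrt{1-\eta^2}$ with respect to $F$ is $(1-\eta^2)^{-1/2}$. Hence

$$
I_\pm=\pm I+\beta+\ell/2+O(1/\zeta_0).
$$

*Composition.* Let $P$ be the period map starting at $t=-\delta$. Up to errors that vanish in our double limit,

$$
R_cPR_{-c}=R_{I_-+c-c'}\,\Phi M_\varepsilon\;R_{I_++c'-c}\,\Phi M_\varepsilon .
$$

At fixed $\zeta_0$, the number $I$ is continuous in $F_{\rm ac}$ and tends to infinity. So there are arbitrarily large $F_{\rm ac}$ for which $N=I+c'-c+\ell/2$ is an integer. The two translations are then $\beta+\ell-N$ and $\beta+N$, up to vanishing errors. Integer translations commute with all the maps involved, so the limit is $H^2+\ell$. ∎

A strong kick sends almost every particle close to an integer. We therefore introduce

$$
L_n=\lfloor n/q\rfloor,\qquad A=D\Phi(L).
$$

The matrix $A$ has positive entries, with indices taken modulo $q$. Let $e_n$ be the $q$-periodic sequence equal to $1$ on the class of $n$ and to $0$ elsewhere. Then $\sigma L=L+e_{-1}$ and $\sigma^{-1}L=L-e_0$. The next lemma shows that the chain responds differently to these two particles.

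**Lemma 4.** *Let $q\ge2$. The condition*

$$
A_{k,0}\ne A_{k,-1}\quad\text{for all }k\text{ with }q\nmid2k+1 \tag{9}
$$

*holds at every frequency for pair forces. For analytic $G$, the set $E$ of frequencies at which it fails is bounded and can accumulate only at $0$.*

*Proof.* Let $d(n)$ be the distance from $n$ to $0$ on the coupling ring. In the iterated-integral series for $A$, the lowest-order contributions to $A_{k,l}$ come from shortest paths, and these have positive weights. Thus, as $\tau\to0$,

$$
A_{k,l}\sim C_{k,l}\,\tau^{d(k-l)},\qquad C_{k,l}>0.
$$

We have $d(k)=d(k+1)$ only if $k+1\equiv\pm k\pmod q$, which for $q\ge2$ means $q\mid2k+1$. So (9) holds for small $\tau$. Analyticity in $\tau$ gives the claim about $E$.

For a pair force, the free chain is invariant under $x_n\mapsto-1-x_{-1-n}$, and this map fixes $L$. The linearized equation along the orbit of $L$ therefore commutes with the reflection $n\mapsto-1-n$ of the ring. Its solution $\chi(t)$ with $\chi(0)=e_0-e_{-1}$ is odd under this reflection.

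The sites not fixed by the reflection form two arcs, one containing $0$ and the other $-1$. On the first arc, $\chi$ obeys a closed linear system. Indeed, a neighbour outside the arc is either a fixed site, where $\chi=0$, or the mirror image of the site itself, which changes only a diagonal coefficient. This system is cooperative and irreducible, with initial value $e_0$.

Hence $\chi(\tau)$ is positive on the first arc and negative on the second. Since $\chi_k(\tau)=A_{k,0}-A_{k,-1}$, this proves (9). ∎

**Lemma 5.** *Assume (9). Let $\varrho$ be rational, let $m=\lfloor\varrho\rfloor$, and suppose $q\nmid2m+1$. Then $H$ is locked at $\varrho$ for some $\varepsilon$ and $\beta$.*

*Proof.* Put

$$
k=q-1-m,\qquad c_-=A_{k,-1},\qquad c_+=A_{k,0}.
$$

The numbers $c_\pm$ are positive, and they are distinct by (9). Let $\beta_0=\frac12-(\Phi L)_k$ and $z=\Phi L+\beta_0$. Strong monotonicity gives $z\ll\sigma z$. Thus $z_k=1/2$, and $|z_n|<1/2$ for $k-q<n<k$. We take $\beta=\beta_0+\varepsilon\alpha/\pi$ with $\alpha$ fixed, and let $\varepsilon\to0$.

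*Reduction to a circle map.* Say that a family $x^\varepsilon\in\mathcal B$ has the *label* $(i,\xi)\in\mathbb Z\times\mathbb R$ if

$$
\sigma^{-i}x^\varepsilon\to z,\qquad(\sigma^{-i}x^\varepsilon)_k=\tfrac12+\varepsilon\xi/\pi+o(\varepsilon).
$$

Every label is realized, by $\sigma^iz+\varepsilon\xi/\pi$.

Let $i=0$ and $\xi\neq0$. The kick $M_\varepsilon$ sends the components with $k-q<n<k$ to $O(\varepsilon^2)$. It sends component $k$ to $-\varepsilon/(\pi\xi)+o(\varepsilon)$ if $\xi<0$, and to $1-\varepsilon/(\pi\xi)+o(\varepsilon)$ if $\xi>0$. Up to $o(\varepsilon)$, the image is therefore

$$
\sigma^m\Big(L-\frac{\varepsilon}{\pi\xi}e_{-1}\Big)\quad\text{or}\quad\sigma^{m+1}\Big(L-\frac{\varepsilon}{\pi\xi}e_{0}\Big),
$$

respectively. Applying $R_\beta\Phi$, we obtain for general $i$

$$
Hx^\varepsilon=o(\varepsilon)+
\begin{cases}
\sigma^{i+m}\big[z+\frac\varepsilon\pi(\alpha-Ae_{-1}/\xi)\big],&\xi<0,\\[3pt]
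\sigma^{i+m+1}\big[z+\frac\varepsilon\pi(\alpha-Ae_{0}/\xi)\big],&\xi>0.
\end{cases} \tag{10}
$$

Identify a label with the real number $i+\pi^{-1}\arctan\xi$, so that half-integers correspond to $\xi=\infty$. By (10), $H$ acts on labels as $m+\varphi_\alpha$, where

$$
\varphi_\alpha(i,\xi)=
\begin{cases}
(i,\ \alpha-c_-/\xi),&\xi<0,\\
(i+1,\ \alpha-c_+/\xi),&\xi>0.
\end{cases} \tag{11}
$$

This extends to the lift of a circle homeomorphism that sends $\xi=0$ to $\infty$, and $\infty$ to $\alpha$. Piecewise Möbius maps of this kind are familiar from the theory of circle maps with breaks [16].

Equation (10) also gives an order property. Suppose that $x^\varepsilon$ has a smaller label than $y^\varepsilon$, and that both values of $\xi$ are nonzero. Then

$$
Hx^\varepsilon\ll Hy^\varepsilon\quad\text{for small }\varepsilon. \tag{12}
$$

If the powers of $\sigma$ in (10) differ, this follows from $z\ll\sigma z$. If they agree, then either the two values of $\xi$ have the same sign and $-1/\xi$ increases, or $-1/\xi$ changes from negative to positive. In both cases (12) follows from the positivity of $A$.

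*Locking of the circle map.* Write $\varrho-m=r/s\in[0,1)$ in lowest terms. We claim that, for some $\alpha$, the displacement $\varphi_\alpha^s-\mathrm{id}-r$ takes both signs.

If $r=0$, any $\alpha<-2\sqrt{c_-}$ works, because $\alpha-c_-/\xi-\xi$ then changes sign on $\xi<0$.

Let $s\ge2$. The rotation number of $\varphi_\alpha$ is $0$ for $\alpha<-2\sqrt{c_-}$ and $1$ for $\alpha>2\sqrt{c_+}$. By continuity it equals $r/s$ for some $\alpha$, and the displacement then has a zero.

The displacement cannot vanish identically. Otherwise $\xi=0$ would have minimal period $s$, and its orbit would meet each of $0$ and $\infty$ exactly once per period. By (11), the right and left derivatives of $\varphi_\alpha^2$ at $\xi=0$, in the coordinate $\xi$, are $c_-/c_+$ and $c_+/c_-$. These differ. The remaining $s-2$ iterates are local diffeomorphisms along the orbit. So $\varphi_\alpha^s$ is not differentiable at $0$, which is a contradiction.

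Finally, $\varphi_\alpha^s$ is strictly increasing in $\alpha$, because two consecutive iterates cannot both have $\xi=0$. A small change of $\alpha$ therefore keeps the sign that is already present and gives the opposite sign at the former zero. This proves the claim.

*Return to the chain.* Choose a label with positive displacement whose iterates of orders $0,\dots,s$ avoid $\xi=0$ and $\xi=\infty$. Only finitely many points of the circle are excluded. Let $x^\varepsilon$ realize this label.

Then $H^sx^\varepsilon$ has a larger label than $\sigma^{r+ms}x^\varepsilon$. By (12),

$$
H^s(Hx^\varepsilon)\gg\sigma^{r+ms}(Hx^\varepsilon)
$$

for small $\varepsilon$. A label with negative displacement gives the reverse inequality at another point. Hence $H$ is locked at $m+r/s$. ∎

*Proof of Theorem 1.* Fix $\nu_0\notin E$ and a rational $\varrho$. We choose $\ell\in\{0,1\}$ so that $m=\lfloor(\varrho-q\ell)/2\rfloor$ satisfies $q\nmid2m+1$.

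For even $q$, take $\ell=0$. If $q$ is odd and $\ell=0$ fails, then $\lfloor\varrho/2\rfloor\equiv(q-1)/2\pmod q$. In that case $\ell=1$ gives $m\equiv-1$ or $0\pmod q$, and both are admissible because $q\ge3$.

By Lemma 5, some $H$ is locked at $(\varrho-q\ell)/2$. Hence $H^2+\ell$ is locked at $\varrho$. Locking survives uniform approximation and conjugation by translations. By Lemma 3, some period map of (5) with frequency $\nu_0$ is therefore locked at $\varrho$, so $S_\varrho$ is open for some $(K,F_{\rm ac})$.

By Lemma 2, this step is open for almost all parameters, in either parameter space. Taking the union of the exceptional sets over the countably many $\varrho$ completes the proof. ∎

### B. Convex potentials without subharmonic steps

Theorem 1 might suggest that any convex interaction produces subharmonic steps when $q\ge2$. This is false.

**Theorem 2.** *Let $\omega=1/2$ or $1/3$, and let*

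$$
W(a)=-\frac1\pi\ln\sin\pi a,\qquad0<a<1. \tag{13}
$$

*For all $K$, $F_{\rm ac}$ and $\nu_0$, open steps occur only at integer $\rho$. For every $K_0$ there is also a $C^\infty$ potential on $\mathbb R$, with $W''>0$, for which this holds whenever $|K|\le K_0$.*

*Proof.* Here $p=1$. Let $\mathcal B_\delta$ be the set on which all gaps $a_n=x_{n+1}-x_n$ are at least $\delta$, where $\delta<1/q$.

Suppose that $a_n=\delta$. The largest gap is at least $1/q$, and it is adjacent to $a_n$ because $q\le3$. Hence

$$
\dot a_n\ge W'(1/q)-W'(\delta)-K_0\delta>0
$$

for small $\delta$. The flow therefore maps $\mathcal B_\delta$ into its interior.

We modify $W$ outside $[\delta,1-\delta]$ to a smooth function on $\mathbb R$ with $W''>0$. This does not change the motion in $\mathcal B_\delta$, so it suffices to treat the modified potential. The proof of Lemma 1(a) applies with $\mathcal B_\delta$ in place of $\mathcal B$.

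We linearize the motion by viewing the particles as zeros of a trigonometric polynomial, a method due to Calogero [17]. On $\mathcal B_\delta$,

$$
G_n=g_q\sum_{l\ne n}\cot\pi(x_n-x_l),\qquad g_2=2,\quad g_3=1,
$$

where $l$ runs over the other residues modulo $q$. Put $\Pi_x(\xi)=\prod_{l=0}^{q-1}\sin\pi(\xi-x_l)$, and consider the linear equation

$$
\partial_t\Pi=-\frac{g_q}{2\pi}\Pi''-\Big[F(t)-\frac K{2\pi}\sin2\pi\xi\Big]\Pi'-\frac{qK}2\cos(2\pi\xi)\,\Pi. \tag{14}
$$

It preserves the real functions spanned by $e^{i\pi k\xi}$, $k=-q,-q+2,\dots,q$, because the terms with $k=\pm(q+2)$ cancel. At a simple zero $x_n$ we have

$$
\frac{\Pi''}{\Pi'}=2\pi\sum_{l\ne n}\cot\pi(x_n-x_l),\qquad\dot x_n=-\frac{\partial_t\Pi}{\Pi'}.
$$

So the zeros obey (5). If $\mathcal U$ is the period matrix of (14), then $\Pi_{Px}$ is proportional to $\mathcal U\Pi_x$.

Suppose that $S_{r/s}$ is open and that $r/s$ is not an integer. Take two forces in this step, and a fixed point $x'\in\mathcal B_\delta$ of $Q$ at the smaller one. At the larger force we have $Qx'\gg x'$. As in Lemma 1(a), the sequence $Q^nx'$ increases to a fixed point $x\gg x'$, which is the least fixed point above $x'$. Since $x$ is approached strictly from below, the Perron eigenvalue of $DQ(x)$ is at most $1$.

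Both $\Pi_x$ and $\mathcal U\Pi_x$ are eigenvectors of $\mathcal U^s$, with the same eigenvalue. They are linearly independent, since otherwise $Px=\sigma^ix$ for some $i$, and $\rho$ would be an integer. The zeros of $\Pi_x+t\,\mathcal U\Pi_x$, for small $t$, therefore give a smooth curve of fixed points of $Q$ through $x$, with nonzero tangent.

Thus $1$ is an eigenvalue of $DQ(x)$, and so it is the Perron eigenvalue. The tangent is then positive, up to sign. The curve consequently contains fixed points strictly between $x'$ and $x$, which is a contradiction. ∎

The potential (13) is analytic and convex between collisions. It escapes Theorem 1 because it is singular at the configuration $L$, where particles coincide.

### C. Steps opposite to the driving force

We call a step *reverse* if $\bar vF_{\rm dc}<0$ on it. Its existence is governed by the quantity

$$
\Delta(a,b)=G(a,b)+G(b,a).
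$$

This vanishes for every pair force, and equals $-2h(a-b)^2$ for (4). Let $v_0(F)$ denote the average velocity under a constant force $F$.

**Theorem 3.** *Let $G$ satisfy (2).*

*(a) If $\Delta\equiv0$, then $\bar v$ is odd in $F_{\rm dc}$ and $\bar vF_{\rm dc}\ge0$. In particular, no convex pair potential has a reverse step.*

*(b) Suppose that $\Delta(a,b)<0$ for $a\ne b$, and that $q\ge2$, $K\ne0$ and $F_{\rm ac}>0$. Motion against the dc force occurs at some frequency if and only if*

$$
v_0(-F_{\rm ac})<0. \tag{15}
$$

*This condition holds whenever $F_{\rm ac}>|K|/2\pi$. Under (15),*

$$
\lim_{\nu_0\to0}\bar v\big|_{F_{\rm dc}=0}=-v_*,\qquad v_*=-\frac1{2\pi}\int_0^{2\pi}v_0(F_{\rm ac}\cos\vartheta)\,d\vartheta>0. \tag{16}
$$

*(c) Suppose in addition that $G$ is analytic. For almost every $(K,F_{\rm ac})$ satisfying (15), and almost every sufficiently small $\nu_0$, there are infinitely many reverse steps. The number of harmonic ones is $(qv_*+o(1))/\nu_0$ as $\nu_0\to0$.*

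Parts (b) and (c) apply to (4) for every $h>0$ with $h^2<3gf$. The case $h<0$ follows by reflection.

*Proof.* We use a space-time reflection, as in the symmetry analysis of ratchets [18]. If $x$ solves (5), then $\tilde x_n(t)=-x_{-n}(t+T/2)$ satisfies

$$
\dot{\tilde x}_n=G_n(\tilde x)-\frac K{2\pi}\sin2\pi\tilde x_n-F_{\rm dc}+F_{\rm ac}\cos2\pi\nu_0t-\Delta_n(\tilde x), \tag{17}
$$

where $\Delta_n$ has the same arguments as $G_n$.

(a) If $\Delta\equiv0$, then $\tilde x$ is a solution for the force $-F_{\rm dc}$. So $\bar v$ is odd. It is also nondecreasing, which gives the sign.

(b) Now $\tilde x$ is a supersolution for the force $-F_{\rm dc}$. Therefore

$$
\bar v(F_{\rm dc})+\bar v(-F_{\rm dc})\le0,\qquad v_0(F)+v_0(-F)\le0. \tag{18}
$$

In particular, $\bar v\le0$ for $F_{\rm dc}\le0$. If (15) fails, comparison gives $\bar v\ge v_0(-F_{\rm ac})\ge0$ for all $F_{\rm dc}\ge0$. So (15) is necessary.

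For $F>|K|/2\pi$, the uniform configuration $n/q+(|K|/2\pi-F)t$ is a supersolution for the constant force $-F$. This gives $v_0(-F)<0$, and hence the stated sufficient condition for (15).

We next show that the second inequality in (18) is strict whenever $v_0(-F)<0$. Suppose instead that $v_0(F)=-v_0(-F)=c>0$. Apply Lemma 1(a) to the two autonomous equations, with the period $T'=1/(qc)$. It gives solutions $x$ and $y$, for the forces $F$ and $-F$, such that

$$
x(t+T')=\sigma x(t),\qquad y(t+T')=\sigma^{-1}y(t).
$$

The supersolution $\tilde x_n(t)=-x_{-n}(t)$ has the same periodicity as $y$. Let $t_0$ be the least number for which $y(t+t_0)\le\tilde x(t)$ for all $t$. By periodicity, $t_0$ exists and the two functions touch at some site and time.

If they differed at any time, strong comparison would separate them strictly at all later times. By periodicity they would then be separated at all times. So they coincide, and (17) forces $\Delta_n(\tilde x)\equiv0$.

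All spacings of $x$ are then equal, so $u_j(t)=u_0(t)+j\omega$. Equation (1) now requires $\sin2\pi(u_0+j\omega)$ to be independent of $j$. Since $u_0(t)$ takes every real value, $\omega$ must be an integer. This contradicts $q\ge2$.

Pairing $\vartheta$ with $\vartheta+\pi$ in (16), and using (18) and the continuity of $v_0$, we conclude that $v_*>0$.

To prove the limit in (16), divide a period into $N$ equal intervals. On each interval, compare the motion with the motions under the smallest and the largest value of the force. For a constant force, estimate (6) holds for intervals of any length. Hence $\bar v$ lies between the lower and upper Riemann sums for $-v_*$, up to an error $3N\nu_0$. Letting $\nu_0\to0$ and then $N\to\infty$ proves (16).

By continuity, $\bar v<0$ also for small positive $F_{\rm dc}$ once $\nu_0$ is small. So (15) is sufficient.

(c) Every velocity strictly between $\bar v|_{F_{\rm dc}=0}$ and $0$ is attained, and only at positive forces. By Theorem 1 and Fubini's theorem, for the stated parameters every resonant velocity in this interval is an open step. The harmonic velocities are spaced by $\nu_0/q$, so (16) gives their number. ∎

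## IV. Conclusion

For non-integer rational winding numbers, the subharmonic steps seen in simulations of the FK model belong to a staircase that contains every resonance. This holds, at every frequency and for almost all pinning strengths and amplitudes, for the harmonic, quartic and exponential potentials and for every other analytic potential with $W''>0$. The proof traces the steps to the inequality (9), which breaks the Möbius structure of the single-particle motion. The logarithmic potential (13) retains a projective structure at $\omega=1/2$ and $1/3$ and has no subharmonic steps there.

The reverse steps reported in [12] cannot be caused by the quartic pair potential. They come from the even term of the force (4), which violates the balance of action and reaction. For that force, strong anharmonicity is not needed. Any admissible $h>0$ produces reverse motion under a slow drive whose amplitude satisfies (15), and the number of reverse harmonic steps is then unbounded as the frequency decreases.

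Theorem 1 gives no lower bounds on the step widths and does not locate its exceptional parameters. It also does not decide whether the steps fill a set of forces of full measure. These questions, and the case of irrational winding numbers, are not addressed here.
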